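\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\sh}{\mathfrak{sh}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\half}{\tfrac12}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{titlepage}
\vspace*{1.5cm}
\begin{center}
{\Large\bf Supersymmetric Schr\"odinger-invariance\\[4pt] from a single plane wave}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm

\begin{abstract}
Henkel and Unterberger showed that the $(3|2)$-supersymmetric model and its
fixed-mass reduction, the super-Schr\"odinger model, have the dynamic symmetry
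algebras $\osp(2|4)$ and $\osp(2|2)\ltimes\sh(2|2)$. A short, self-contained
proof is given. It rests on the fact that the generic plane wave is annihilated
by the consequences of the equations of motion and by no other differential
operator. Both the closure of the algebra and the invariance of the equations
can therefore be tested on this one function, where each takes one line. No
bracket of two generators, and no commutator of a generator with an equation of
motion, has to be worked out. The explicit generators and their Poisson
realization are recovered for every scaling dimension. The same plane wave also
shows that there are no other first-order symmetries, apart from constants.
\end{abstract}

\vskip 1cm\noindent
\underline{PACS:} 02.20.Sv, 11.25.Hf, 11.30.Pb\\
\underline{Keywords:} Schr\"odinger-invariance, supersymmetry, orthosymplectic
superalgebras, Poisson structures
\end{titlepage}

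\section{Introduction}

Free wave equations often have more symmetries than were put into them. The free
Schr\"odinger equation is invariant under dilatations and time-inversions as well
as under the Galilei group \cite{Nied72}. If the mass is traded for an extra
coordinate, the symmetry grows further and becomes conformal. Henkel and
Unterberger \cite{HU} established the supersymmetric form of these facts in one
space dimension. They joined the Schr\"odinger and L\'evy-Leblond \cite{Levy67}
equations into a superfield equation and exhibited nineteen first-order
symmetries, which span $\osp(2|4)$. Thirteen of these survive at fixed mass and
span $\osp(2|2)\ltimes\sh(2|2)$, an algebra known from supersymmetric quantum
mechanics \cite{Beck86,Duva94}. This is the main theorem of \cite{HU}
(Propositions 3.2--3.4 and 3.6 there), and our aim is to prove it more simply.

Two routes to results of this kind are known.

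1. One may compute. In \cite{HU} the brackets of the generators are found family
by family and compared with Poisson brackets of quadratic polynomials. At fixed
mass, this Poisson description is due to Duval and Horv\'athy \cite{Duva94}.

2. One may use oscillators. The work closest to ours is that of Shaynkman and
Vasiliev \cite{SV} on the free scalar and spinor in three dimensions, and its
superspace version for $\osp(2L|2M)$ by Vasiliev \cite[section 8]{Vas}. There
the field equations are replaced by an equivalent `unfolded' system for
infinitely many fields, with values in a Fock module. The symmetries are
transported to every point by a flat connection, and the auxiliary fields are
then eliminated. A related method maps the oscillator representation into the
space of solutions by integrating against a Gaussian. It goes back to Kashiwara
and Vergne \cite{KV} and has recently been developed for $\osp(1|2n)$ by Kapranov
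\cite{Kap}.

We borrow the oscillators and the Gaussian from the second route. In particular,
the plane waves we use appear in components in \cite[section 2]{Vas}, and
quadratic oscillator expressions are traded for space-time derivatives in
\cite[section 5]{SV}. The simplification comes from using the Gaussian only as a
{\em test function}. Its annihilator is found in a few lines, and the theorem
follows by applying operators to this one function. The unfolded system, the
connection and the elimination step are not needed, nor is any integral transform
or description of the space of solutions. The argument also covers the generators
with arbitrary scaling dimension, which in general do not act on solutions.

Section~2 introduces the models and states the theorem. Section~3 contains the
complete proof, and we conclude in section~4. In appendix~A, which the proof does
not use, we show that the list of first-order symmetries is exhaustive.

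\section{On the two supersymmetric models}

We work over $\C$. The bracket $[A,B]=AB-(-1)^{|A||B|}BA$ is the supercommutator,
and odd derivatives act from the left. Superspace has the even coordinates
$t,r,\zeta$ and the odd coordinates $\theta^1,\theta^2$. We denote them
collectively by $z$ and write $\p_a=\p/\p\theta^a$. Superfields and coefficients
of differential operators are smooth in $t,r,\zeta$.

\medskip\noindent{\bf Definition 1.} {\it The {\em $(3|2)$-supersymmetric model}
is the system
\begin{equation}\label{comp}
g=0,\qquad \p_r\phi=\p_t\psi,\qquad \p_r\psi=\p_\zeta\phi,\qquad
(\p_\zeta\p_t-\p_r^2)f=0
\end{equation}
for the superfield $\Phi=f+\theta^1\phi+\theta^2\psi+\theta^1\theta^2g$. The
{\em super-Schr\"odinger model} of mass $\M\ne0$ is obtained by putting
$\Phi=e^{2\M\zeta}\tilde\Phi(t,r,\theta^1,\theta^2)$, that is, by replacing
$\p_\zeta$ with $2\M$.}

\medskip
The system (\ref{comp}) says that $\Phi$ is annihilated by the four operators
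\begin{equation}\label{ops}
\cS=\p_\zeta\p_t-\p_r^2,\qquad \cS'=\p_\zeta\p_1-\p_r\p_2,\qquad
\bar\cS'=\p_r\p_1-\p_t\p_2,\qquad \cS''=\p_1\p_2 .
\end{equation}
Indeed, $\cS''\Phi=0$ means $g=0$. Then $\cS'$ and $\bar\cS'$ give the two
first-order equations, which imply $\cS\phi=\cS\psi=0$, so that $\cS\Phi=\cS f$.

The first two columns of table~\ref{tab} list the generators of
\cite[appendix B]{HU}. They depend on a scaling dimension $x\in\C$.

\begin{table}[t]
\caption{\small The nineteen generators, with their oscillator and Poisson
counterparts. The thirteen above the lower dividing line do not contain $\zeta$
in their coefficients.\label{tab}}
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
generator & differential operator & $H$ & polynomial\\ \hline
$-X_{-1}$ & $\p_t$ & $u^2$ & $-\half q_1^2$\\
$-Y_{-1/2}$ & $\p_r$ & $uv$ & $-q_1q_2$\\
$-2M_0$ & $\p_\zeta$ & $v^2$ & $-2q_2^2$\\
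$-G^1_{-1/2}$ & $\p_1$ & $u\eta$ & $\half q_1\vt^1$\\
$-\bar Y^1_0$ & $\p_2$ & $v\eta$ & $q_2\vt^1$\\
$-G^2_{-1/2}$ & $\theta^1\p_t+\theta^2\p_r$ & $-u\p_\eta$ & $-\half q_1\vt^2$\\
$-\bar Y^2_0$ & $\theta^1\p_r+\theta^2\p_\zeta$ & $-v\p_\eta$ & $-q_2\vt^2$\\
$-N_0$ & $\theta^1\p_1+\theta^2\p_2-x$ & $\eta\p_\eta-\half$ & $-\half\vt^1\vt^2$\\
$-2X_0$ & $2t\p_t+r\p_r+\theta^1\p_1+x$ & $u\p_u+\half$ & $q_1p_1$\\
$-2Y_{1/2}$ & $2t\p_r+r\p_\zeta+\theta^1\p_2$ & $v\p_u$ & $2q_2p_1$\\
$-2G^1_{1/2}$ & $2t\p_1+r\p_2$ & $\eta\p_u$ & $-p_1\vt^1$\\
$-2G^2_{1/2}$ & $\theta^1(2t\p_t+r\p_r)+\theta^2(2t\p_r+r\p_\zeta)
 -\theta^1\theta^2\p_2+2x\theta^1$ & $-\p_u\p_\eta$ & $p_1\vt^2$\\
$-4X_1$ & $4t^2\p_t+4tr\p_r+r^2\p_\zeta+4t\theta^1\p_1+2r\theta^1\p_2+4xt$
 & $\p_u^2$ & $-2p_1^2$\\ \hline
$2X_0-2D$ & $r\p_r+2\zeta\p_\zeta+\theta^2\p_2+x$ & $v\p_v+\half$ & $q_2p_2$\\
$-2V_-$ & $r\p_t+2\zeta\p_r+\theta^2\p_1$ & $u\p_v$ & $\half q_1p_2$\\
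$-4\bar Z^1_0$ & $r\p_1+2\zeta\p_2$ & $\eta\p_v$ & $-\half p_2\vt^1$\\
$-4\bar Z^2_0$ & $\theta^1(r\p_t+2\zeta\p_r)+\theta^2(r\p_r+2\zeta\p_\zeta)
 +\theta^1\theta^2\p_1+2x\theta^2$ & $-\p_v\p_\eta$ & $\half p_2\vt^2$\\
$-2W$ & $r^2\p_t+4r\zeta\p_r+4\zeta^2\p_\zeta+2r\theta^2\p_1
 +4\zeta\theta^2\p_2+4x\zeta$ & $\p_v^2$ & $-\half p_2^2$\\
$-V_+$ & $2tr\p_t+(r^2+4t\zeta)\p_r+2r\zeta\p_\zeta$ & $\p_u\p_v$ & $-p_1p_2$\\
 & $\qquad{}+(r\theta^1+2t\theta^2)\p_1+(2\zeta\theta^1+r\theta^2)\p_2+2xr$ & &\\
\hline
\end{tabular}
\end{center}
\end{table}

\medskip\noindent{\bf Definition 2.} {\it Take even variables $q_1,p_1,q_2,p_2$
and odd variables $\vt^1,\vt^2$, whose non-zero Poisson brackets are given by
$\{q_i,p_i\}=1$ and $\{\vt^1,\vt^2\}=2$. Let $\cP^{(4|2)}_{(2)}$ be the Lie
superalgebra of quadratic forms in these variables, and $\cP^{(2|2)}_{\le2}$ that
of polynomials of degree $\le2$ in $q_1,p_1,\vt^1,\vt^2$. The polynomials of
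degree $\le1$ in the latter form the super-Heisenberg algebra $\sh(2|2)$.}

\medskip\noindent{\bf Theorem 2.1} (Henkel and Unterberger). {\it
\begin{enumerate}
\item For every $x$, the nineteen generators span a Lie superalgebra $\s^{(2)}$.
The last column of table~\ref{tab} defines an isomorphism
$\s^{(2)}\cong\cP^{(4|2)}_{(2)}\cong\osp(2|4)$.
\item For every $x$ and every $\M\neq0$, the first thirteen generators, with
$\p_\zeta$ replaced by $2\M$, span a Lie superalgebra $\tilde\s^{(2)}$. The last
column embeds it into $\osp(2|4)$. With $q_2=1$, it defines an isomorphism
$\tilde\s^{(2)}\cong\cP^{(2|2)}_{\le2}\cong\osp(2|2)\ltimes\sh(2|2)$.
\item The algebra $\s^{(2)}$ preserves the solutions of the
$(3|2)$-supersymmetric model if and only if $x=\half$. The same holds for
$\tilde\s^{(2)}$ and the super-Schr\"odinger model.
\end{enumerate}}

\noindent{\bf Remark.} The image of $N_0$ is printed with opposite signs in
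Propositions 3.4 and 3.6 of \cite{HU}. The table agrees with Proposition 3.6. The
condition $\M\ne0$ is needed because $M_0=-\M$.

\section{Dynamic symmetries and Poisson structures}

\subsection{The plane wave}

Introduce two even variables $u,v$ and an odd variable $\eta$, which anticommutes
with $\theta^1,\theta^2$. Every operator in $z$ supercommutes with every operator
in $u,v,\eta$. Put
\begin{equation}\label{K}
K=\exp\left(t\,u^2+r\,uv+\zeta\,v^2+\theta^1u\eta+\theta^2v\eta\right).
\end{equation}
On this even, invertible function the derivatives act by multiplication:
\begin{equation}\label{dict}
\p_t\to u^2,\qquad \p_r\to uv,\qquad \p_\zeta\to v^2,\qquad
\p_1\to u\eta,\qquad \p_2\to v\eta .
\end{equation}
Since $\eta^2=0$, these are {\em all} the quadratic monomials in $u,v,\eta$.

\medskip\noindent{\bf Proposition 3.1.} {\it Let $A$ be a differential operator
in $z$, and let $\cI$ be the left ideal generated by the operators (\ref{ops}).
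Then $AK=0$ if and only if $A\in\cI$. If $A$ has order $\le1$ and $AK=0$, then
$A=0$.}

\medskip\noindent{\bf Proof.} The operators (\ref{ops}) vanish under the
substitution (\ref{dict}), so $\cI K=0$. Modulo $\cI$ we have
\[
\p_r^2\equiv\p_t\p_\zeta,\qquad \p_r\p_1\equiv\p_t\p_2,\qquad
\p_r\p_2\equiv\p_\zeta\p_1,\qquad \p_a\p_b\equiv0 .
\]
Each rule lowers the number of factors taken from $\p_r,\p_1,\p_2$. Hence $A$ is
congruent to a combination, with functions of $z$ as coefficients, of the
operators $\p_t^i\p_\zeta^j\cdot\{1,\p_r,\p_1,\p_2\}$. These multiply $K$ by the
pairwise distinct monomials $u^{2i}v^{2j}\cdot\{1,uv,u\eta,v\eta\}$. If $AK=0$,
all the coefficients therefore vanish. An operator of order $\le1$ is already
such a combination. \eop

This is a super-analogue of the classical fact that the $2\times2$ minors
generate the ideal of symmetric matrices of rank at most one.

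\subsection{Correspondence with Poisson structures}

Let $E$ be the span of the six operators $u,v,\eta,\p_u,\p_v,\p_\eta$. Let $\cQ$
be the span of their symmetrized products
$a\cdot b=\half(ab+(-1)^{|a||b|}ba)$. The third column of table~\ref{tab} is a
basis of $\cQ$. For operators in $u,v,\eta$ we write $\{A,B\}:=-[A,B]$. With
$\kappa^2=-2$, the relations
\begin{equation}\label{scale}
u=\frac{q_1}{\kappa},\quad \p_u=\kappa p_1,\quad v=\frac{2q_2}{\kappa},\quad
\p_v=\frac{\kappa p_2}{2},\quad \eta=-\frac{\vt^1}{\kappa},\quad
\p_\eta=-\frac{\vt^2}{\kappa}
\end{equation}
define a basis of $E$ with the brackets of Definition~2. If symmetrized products
are read as products of variables, they turn the third column of the table into
the fourth. The following fact is standard, and we prove it for completeness.

\medskip\noindent{\bf Proposition 3.2.} {\it This identification gives
$(\cQ,\{\ ,\ \})\cong\cP^{(4|2)}_{(2)}\cong\osp(2|4)$. Likewise, the quadratic
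forms in $q_1,p_1,\vt^1,\vt^2$ form $\osp(2|2)$.}

\medskip\noindent{\bf Proof.} On $E$, the bracket is a non-degenerate scalar
form, skew on the even part and symmetric on the odd part. For $a,b,c\in E$ and
$H\in\cQ$, the derivation property of the supercommutator gives
\[
\{a\cdot b,c\}=a\{b,c\}+(-1)^{|b||c|}\{a,c\}b,\qquad
\{H,a\cdot b\}=\{H,a\}\cdot b+(-1)^{|H||a|}a\cdot\{H,b\}.
\]
These are the Leibniz rules which define the Poisson bracket. The action of $\cQ$
on $E$ preserves the form, by the Jacobi identity. It is faithful, because the
$\{H,c\}$ span the first partial derivatives of the polynomial $H$. Both $\cQ$
and $\osp(2|4)$ have dimension $10+8+1=19$, so they are isomorphic. Without
$q_2,p_2$ the argument is the same, with dimension $3+4+1=8$. \eop

\subsection{Dynamic symmetries of the $(3|2)$-supersymmetric model}

Every element of $E$ multiplies $K$ by a {\em linear} form in $u,v,\eta$. Indeed,
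$\p_uK=\alpha K$, $\p_vK=\beta K$ and $\p_\eta K=-\gamma K$, where
\begin{equation}\label{abc}
\alpha=2tu+rv+\theta^1\eta,\qquad \beta=ru+2\zeta v+\theta^2\eta,\qquad
\gamma=\theta^1u+\theta^2v .
\end{equation}
So every $H\in\cQ$ multiplies $K$ by a quadratic form in $u,v,\eta$ plus a
function of $z$. Reading (\ref{dict}) backwards, we obtain a first-order operator
$L_H$ in $z$, of the same parity as $H$, such that
\begin{equation}\label{key}
\boxed{\,L_HK=HK\,}
\end{equation}
It is unique by Proposition~3.1.

\medskip\noindent{\bf Proposition 3.3.} {\it For $H,H'\in\cQ$ one has
$[L_H,L_{H'}]=L_{\{H,H'\}}$, and $L_H$ maps solutions of (\ref{comp}) to
solutions.}

\medskip\noindent{\bf Proof.} Operators in $z$ supercommute with $\cQ$, so
$L_HL_{H'}K=L_HH'K=(-1)^{|H||H'|}H'HK$. Hence
\[
[L_H,L_{H'}]K=-[H,H']K=L_{\{H,H'\}}K .
\]
Both $[L_H,L_{H'}]$ and $L_{\{H,H'\}}$ have order $\le1$, so they are equal by
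Proposition~3.1. Next, if $P$ is one of the operators (\ref{ops}), then
\[
PL_HK=PHK=\pm HPK=0 .
\]
By Proposition~3.1, $PL_H$ lies in $\cI$, and so it annihilates every solution.
\eop

The operators $L_H$ are those of table~\ref{tab} at $x=\half$. The first five
rows are (\ref{dict}). In the other fourteen, $K^{-1}HK$ equals, in order,
\begin{gather*}
u\gamma,\quad v\gamma,\quad \gamma\eta-\half,\quad u\alpha+\half,\quad
v\alpha,\quad \eta\alpha,\quad \gamma\alpha+\theta^1,\quad \alpha^2+2t,\\
v\beta+\half,\quad u\beta,\quad \eta\beta,\quad \gamma\beta+\theta^2,\quad
\beta^2+2\zeta,\quad \alpha\beta+r .
\end{gather*}
The second column is just these products multiplied out and translated by
(\ref{dict}). For instance,
\[
\gamma\alpha+\theta^1=\theta^1(2t\,u^2+r\,uv)+\theta^2(2t\,uv+r\,v^2)
-\theta^1\theta^2\,v\eta+\theta^1
\]
gives $-2G^2_{1/2}$.

\medskip\noindent{\bf Proof of Theorem 2.1, part 1.} Write
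$L_H=\xi_H+\half c_H$, with a vector field $\xi_H$ and a function $c_H$. For
general $x$, the operator in the table is $\xi_H+xc_H$, and
\[
[\xi_H+xc_H,\ \xi_{H'}+xc_{H'}]=[\xi_H,\xi_{H'}]
+x\left(\xi_H(c_{H'})-(-1)^{|H||H'|}\xi_{H'}(c_H)\right).
\]
By Proposition~3.3 this equals $\xi_{\{H,H'\}}+xc_{\{H,H'\}}$ at $x=\half$. The
vector fields and the functions must agree separately, so the equality holds for
all $x$. Thus $H\mapsto\xi_H+xc_H$ is a non-zero homomorphism. It is injective,
since $\osp(2|4)$ is simple \cite{Kac}. \eop

\subsection{Dynamic symmetries of the super-Schr\"odinger model}

\noindent{\bf Proof of Theorem 2.1, parts 2 and 3.} The first thirteen
polynomials span the quadratic forms that do not contain $p_2$. These form a
subalgebra, in whose brackets $q_2$ behaves as a constant. Putting $q_2=1$
identifies it with $\cP^{(2|2)}_{\le2}$. Separating degree $2$ from degree $\le1$
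shows that this is $\osp(2|2)\ltimes\sh(2|2)$.

The corresponding operators commute with $\p_\zeta$, so they act on the fields
$e^{2\M\zeta}\tilde\Phi$, with $\p_\zeta$ acting as $2\M$. This representation is
faithful. Indeed, a non-zero ideal of $\cP^{(2|2)}_{\le2}$ is stable under
partial derivatives and so contains $1$, whereas $1$ acts as $M_0=-\M\neq0$. This
proves part~2.

At $x=\half$, both models are invariant by Proposition~3.3. Conversely, $-4X_1$
sends the solution $\Phi=\zeta$ to $r^2+4xt\zeta$, and the solution
$\tilde\Phi=1$ to $2\M r^2+4xt$. Applying $\cS$ gives $4x-2$ and $2\M(4x-2)$,
respectively. Invariance therefore forces $x=\half$. \eop

\section{Conclusions}

The symmetry theorem of \cite{HU} follows from the identity (\ref{key}) and from
the description of the annihilator of $K$. Closure and invariance are proved for
all generators at once, and the explicit formulas serve only to match the result
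with the published list. The value $x=\half$ appears as the ordering constant of
the oscillators. The two algebras differ only in whether the derivative $\p_v$ is
allowed, where $v^2=2\M$. The Schr\"odinger-Neveu-Schwarz algebras and the
two-point functions studied in \cite{HU} are separate results, which we have not
treated here.

\appendix
\section*{Appendix A. Completeness of the list of symmetries}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

In \cite{HU} the two algebras are described as the full dynamic symmetry
algebras, but the absence of further generators is not proved. We prove it here
for scalar first-order operators on superspace. For the scalar Schr\"odinger
equation, the symmetries of all orders are determined in \cite{BMM}.

\medskip\noindent{\bf Proposition A.1.} {\it Let $x=\half$. Let $A$ be a
differential operator of order $\le1$, with smooth coefficients on a connected
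open set, which maps solutions to solutions.
\begin{enumerate}
\item For the $(3|2)$-supersymmetric model, $A\in\s^{(2)}\oplus\C1$.
\item For the super-Schr\"odinger model, $A\in\tilde\s^{(2)}$.
\end{enumerate}}

\noindent{\bf Proof.} 1. Write $AK=(F+c)K$, where $F$ is a quadratic form in
$u,v,\eta$ and $c$ is a function of $z$. The coefficients of $1$ and $\eta$ in
$K$ are solutions, so the operators (\ref{ops}) annihilate $AK$. One has
$K^{-1}\cS K=\cS+n$ and $K^{-1}\bar\cS'K=\bar\cS'+m$, with
\[
n=v^2\p_t-2uv\p_r+u^2\p_\zeta,\qquad
m=uv\p_1-u^2\p_2+\eta(u\p_r-v\p_t).
\]
The terms of degree four in $u,v,\eta$ give $nF=mF=0$.

We first show that $F$ is a polynomial in $z$. Being of degree $\le2$ in $u,v$,
each homogeneous part of $F$ is determined linearly by its values at three
pairwise non-proportional points $\lambda_i=(u_i,v_i)$. The value at $\lambda_i$
is annihilated by $n(\lambda_i)$, so
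$n(\lambda_1)n(\lambda_2)n(\lambda_3)F=0$. By continuity this holds for all
$\lambda_i$. The $n(\lambda)$ span $\langle\p_t,\p_r,\p_\zeta\rangle$, so all
third derivatives of $F$ in $t,r,\zeta$ vanish.

The derivations $n$ and $m$ annihilate $u,v,\eta$ and the forms
$\alpha,\beta,\gamma$ of (\ref{abc}). Once $u$ is inverted, we may solve for
$\theta^1,r,t$ and use $(u,v,\eta,\alpha,\beta,\gamma,\zeta,\theta^2)$ as
coordinates. In these, $n=u^2\p_\zeta$ and $m=-u^2\p_2$. Hence
$F=h(u,v,\eta,\alpha,\beta,\gamma)$, where $h$ is a polynomial except possibly
for negative powers of $u$. The exchange
$(t,\theta^1,u)\leftrightarrow(\zeta,\theta^2,v)$ preserves $K$ and the
equations, so there is also such an expression with negative powers of $v$ only.
The six arguments are algebraically independent, so the two expressions coincide
and $h$ is a polynomial. It is quadratic by homogeneity in $u,v,\eta$.

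Let $H\in\cQ$ be the symmetrization of $h(u,v,\eta,\p_u,\p_v,-\p_\eta)$. Then
$A-L_H$ is multiplication by a function $c'$, and it maps solutions to solutions.
The terms of degree two now give $nc'=mc'=0$. Thus all first derivatives of $c'$
vanish.

\medskip
2. Fix the number $v$ by $v^2=2\M$ and put $\tilde K=K|_{\zeta=0}$. Then
$A\tilde K=F\tilde K$, where $F$ has degree $\le2$ in $u,\eta$ and determines
$A$. The operators $\cS$ and $\cS'$ give
\begin{equation}\label{fix}
(v^2\p_t-2uv\p_r)F=\p_r^2F,\qquad
(v^2\p_1-uv\p_2-v\eta\p_r)F=\p_r\p_2F .
\end{equation}
Put $T=v^2\p_t-\p_r^2$. Interpolating in $u$ as before, we get
$\prod_{i=1}^3(T-2u_iv\p_r)F=0$ for all $u_i$. Hence $T^3F=\p_r^3F=0$. Therefore
$(v^2\p_t)^4F=(T+\p_r^2)^4F=0$, and $F$ is a polynomial.

Give $u,\eta,r,\theta^2$ weight $1$ and $t,\theta^1$ weight $0$. If $F\ne0$, let
$F_d$ be its part of highest weight $d$. The two derivations on the left of
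(\ref{fix}) preserve the weight, while the operators on the right lower it. So
both derivations annihilate $F_d$. In the coordinates
$(u,\eta,\alpha,\gamma,t,\theta^1)$ they are $v^2\p_t$ and $v^2\p_1$. Hence
$F_d=h(u,\eta,\alpha,\gamma)$ for a homogeneous polynomial $h$ of degree $d$.

At $r=\theta^2=0$ this becomes $h(u,\eta,2tu+\theta^1\eta,\theta^1u)$. The four
arguments are still algebraically independent, so this is a non-zero form of
degree $d$ in $u,\eta$. Thus $d\le2$. The symmetrization of
$v^{2-d}h(u,\eta,\p_u,-\p_\eta)$ then defines an element of $\tilde\s^{(2)}$
whose part of highest weight is $v^{2-d}F_d$. Subtracting a multiple of this
element from $A$ lowers $d$. After at most three such steps, $F=0$. \eop

\end{document}
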